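\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]

\newcommand{\Rs}{\mathbb{R}}
\newcommand{\bpr}{\noindent{\bf Proof.}\hspace{1em}}
\newcommand{\epr}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{A Direct Proof of Universal Rigidity for \\ Bar Frameworks in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf AMS classification:} 52C25, 05C62.

\noindent {\bf Keywords:} Bar frameworks, universal rigidity, stress matrices,
general position.

\begin{abstract}
A bar framework is universally rigid if its edge lengths determine all the
distances between its nodes, in every dimension. Alfakih and Ye proved that a
framework on $n \geq r+2$ nodes in general position in $\Rs^r$ is universally
rigid whenever it has a positive semidefinite stress matrix of rank $n-r-1$.

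We give a short, self-contained proof of this theorem. A single identity shows
that the changes in the squared distances from any one node form a null vector
of the stress matrix, and a count of zero entries shows that this vector
vanishes. The proof does not use affine motions, quadrics, Gale matrices or any
earlier rigidity theorem.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with nodes $1,\ldots,n$ and edge set $E(G)$. Placing
each node $i$ at a point $p^i$ of $\Rs^r$, in such a way that $p^1,\ldots,p^n$
affinely span $\Rs^r$, produces a {\em bar framework} $G(p)$ in $\Rs^r$. The
framework is in {\em general position} if every $r+1$ of these points are
affinely independent.

Consider a second framework $G(q)$, in a space $\Rs^s$ of any dimension, and the
equation
\begin{equation} \label{dist}
\|q^i-q^j\| = \|p^i-p^j\|,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. One calls $G(q)$ {\em equivalent} to
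$G(p)$ if (\ref{dist}) holds for every edge $(i,j)$, and {\em congruent} to
$G(p)$ if it holds for every pair $i,j$. When each framework equivalent to
$G(p)$ is congruent to it, $G(p)$ is {\em universally rigid}.

\subsection{Stress Matrices and Earlier Proofs}

Real weights $\omega_{ij}=\omega_{ji}$ on the edges of $G$ form an
{\em equilibrium stress} of $G(p)$ if, at each node $i$,
\begin{equation} \label{equil}
\sum_{j:(i,j)\in E(G)} \omega_{ij}(p^i-p^j)=0 .
\end{equation}
The corresponding {\em stress matrix} is the symmetric $n\times n$ matrix
$S=(s_{ij})$ with $s_{ij}=-\omega_{ij}$ on the edges, with $s_{ij}=0$ for distinct
non-adjacent $i$ and $j$, and with the diagonal that makes every row sum zero.
The classical use of stress matrices is the following criterion, which we quote
only for comparison.

\begin{thm}[Connelly \cite{con82}, Alfakih \cite{alf07}] \label{classical}
A framework $G(p)$ on $n\geq r+2$ nodes in $\Rs^r$ is universally rigid provided
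that:
\begin{enumerate}
\item it has a positive semidefinite stress matrix of rank $n-r-1$, and
\item every affine image of $G(p)$ that is equivalent to $G(p)$ is congruent to it.
\end{enumerate}
\end{thm}

Condition 2 fails exactly when the edge directions lie on a quadratic, or conic,
at infinity \cite{con05}. For generic frameworks it follows from Condition 1
\cite{con05,alf10}. Answering a question of Connelly \cite{con09}, Alfakih and Ye
showed that general position is enough. Their theorem is the subject of this
paper.

\begin{thm}[Alfakih and Ye \cite{ay13}] \label{main}
Suppose that a framework $G(p)$ on $n \geq r+2$ nodes in general position in
$\Rs^r$ has a positive semidefinite stress matrix $S$ of rank $n-r-1$. Then
$G(p)$ is universally rigid.
\end{thm}

The earlier proofs known to us verify Condition 2 and then invoke Theorem
\ref{classical}. In \cite{ay13}, the condition on quadratics at infinity is
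converted into a linear system indexed by the missing edges, which is solved
using a specially chosen Gale matrix. Alfakih and Nguyen \cite{an13} extended
this method to tensegrities, and to frameworks in which each node together with
its neighbors affinely spans $\Rs^r$. Connelly, Gortler and Theran \cite{cgt18}
gave a simpler argument for a stronger result. They pass from the rank of $S$ to
neighborhood affine rigidity, deduce by means of a perturbation map that a
framework violating Condition 2 is ruled on a quadric, and then examine the cone
points of that quadric.

The proof in Section \ref{pr} needs neither Theorem \ref{classical} nor any
reformulation of Condition 2. It compares the distances in $G(p)$ and $G(q)$
directly, by applying one identity, equation (\ref{key}), twice. Its first use is
Connelly's energy argument \cite{con82}. Its second use replaces the whole
analysis of affine motions.

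What we claim as new is this short derivation; the facts met along the way have
precedents. That a positive semidefinite stress matrix annihilates the changes
in the squared distances is the fact underlying Alfakih's criteria for
universally linked pairs and universal rigidity \cite[Theorems 3 and 4]{alf15}.
There it arises from a study of the spectrahedron of projected Gram matrices. An
expansion similar to (\ref{edge}), for a quadratic form vanishing on the edge
directions, appears in \cite[Section 2]{cgt18}. Finally, Lemma \ref{count} and
its use correspond to the degree bound of \cite{alf07} and the last step of
\cite{ay13}, stated without Gale matrices.

\section{Preliminaries}

Write $e$ for the all-ones vector in $\Rs^n$. Write $P$ and $Q$ for the matrices
whose $i$th rows are $(p^i)^T$ and $(q^i)^T$, respectively. For a stress matrix
$S$ of $G(p)$, the zero row sums and equation (\ref{equil}) say that
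\begin{equation} \label{null}
\sum_{j=1}^n s_{ij}=0 \quad\mbox{and}\quad \sum_{j=1}^n s_{ij}\,p^j=0
\qquad (i=1,\ldots,n),
\end{equation}
that is, $Se=0$ and $SP=0$. Since (\ref{equil}) involves only differences of
points, $S$ remains a stress matrix when $p$ is translated.

We also need the standard fact that, for a positive semidefinite matrix $S$,
\begin{equation} \label{psd}
\mathrm{trace}\,(SQQ^T)=0 \quad\mbox{implies}\quad SQ=0 .
\end{equation}
Indeed, this trace is the sum of the squares of the entries of $S^{1/2}Q$.

\section{Proof of Theorem \ref{main}} \label{pr}

We will find a null vector of $S$ that vanishes wherever a given row of $S$ does
not. The following lemma forces such a vector to be zero.

\begin{lem} \label{count}
Under the hypotheses of Theorem \ref{main}:
\begin{enumerate}
\item If $Sx=0$ and $x$ has at least $r+1$ zero entries, then $x=0$.
\item Every row of $S$ has at least $r+2$ non-zero entries.
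\end{enumerate}
\end{lem}

\bpr
1. The null space of $S$ has dimension $r+1$. It contains $e$ and the $r$ columns
of $P$, and these are linearly independent because the points affinely span
$\Rs^r$. So they form a basis, and $x_j=a^Tp^j+b$ for all $j$, for some
$a \in \Rs^r$ and $b\in\Rs$. An affine function on $\Rs^r$ that vanishes at $r+1$
affinely independent points is zero.

2. The $k$th unit vector has $n-1\geq r+1$ zero entries, so by Part 1 it is not a
null vector of $S$. As $S$ is symmetric, its $k$th row is therefore non-zero. By
(\ref{null}) this row is an affine dependency among the points, and in general
position a non-trivial dependency involves at least $r+2$ of them.
\epr

\noindent{\bf Proof of Theorem \ref{main}.}\hspace{1em}
Let $G(q)$ be equivalent to $G(p)$, and fix a node $k$. Translate the two
frameworks so that $p^k=0$ and $q^k=0$, and define $x\in\Rs^n$ by
\[
x_j=\|q^j\|^2-\|p^j\|^2=\|q^j-q^k\|^2-\|p^j-p^k\|^2 .
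\]
Since $k$ is arbitrary, it suffices to show that $x=0$.

Whenever $s_{ij}\neq 0$, either $i=j$ or $(i,j)$ is an edge, so (\ref{dist})
holds. Squared and expanded, it reads
\begin{equation} \label{edge}
x_i+x_j=2\,(q^i)^Tq^j-2\,(p^i)^Tp^j .
\end{equation}
Multiply (\ref{edge}) by $s_{ij}$ and sum over $j$. By (\ref{null}), the terms
containing $x_i$ and $p^i$ drop out, leaving
\begin{equation} \label{key}
(Sx)_i=2\,(SQQ^T)_{ii} \qquad (i=1,\ldots,n).
\end{equation}
Summing (\ref{key}) over $i$ gives $2\,\mathrm{trace}\,(SQQ^T)=e^TSx=0$, so $SQ=0$
by (\ref{psd}). Substituting this back into (\ref{key}) gives $Sx=0$.

Now $x_j=0$ whenever $s_{kj}\neq 0$, by (\ref{dist}) with $i=k$. Thus $x$ has at
least $r+2$ zero entries by Part 2 of Lemma \ref{count}, and $x=0$ by Part 1.
\epr

\noindent{\bf Remark.}
General position entered only in the last paragraph of the proof. Without it,
$x_j$ is still an affine function of $p^j$ that vanishes at node $k$ and at its
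neighbors. Hence $x=0$ as soon as these points affinely span $\Rs^r$. The same
argument therefore proves the stronger theorem of Alfakih and Nguyen \cite{an13}
for bar frameworks, in which this spanning condition at every node replaces
general position.

\end{document}
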